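\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\qed}{~$\Box$\medbreak}
\newenvironment{proof}{\noindent{\bf Proof: }}{\qed}

\begin{document}

\title{Simpler Algorithms for Constraint Satisfaction and $3$-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Eppstein's theorem that
$(3,2)$-CSP can be solved deterministically in time $O(\Lambda^n)$, where
$\Lambda\approx 1.36443$ is the positive root of $x^5=2x+2$. The original
proof tunes a real-valued measure of instance size against a long list of
local configurations. Ours uses an integer measure, and does not branch on
the one configuration that this measure cannot pay for. A counting argument
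shows that this configuration is rare enough to be handled by exhaustive
search and matching. We also derive the $O(1.3289^n)$ bound for $3$-coloring
without network flows.
\end{abstract}

\section{Introduction}

A $(3,2)$-CSP instance asks for one of three colors for each of $n$
variables, subject to constraints that each forbid a pair of choices.
Eppstein~\cite{Epp01} showed how to solve it in time $O(1.3645^n)$, and
deduced an $O(1.3289^n)$ bound for graph $3$-coloring. The full proofs are in
his joint paper with Beigel~\cite{BE05}. The CSP theorem is still used as a
subroutine in exact coloring algorithms, so an easily checked proof of it is
worth having.

The original algorithm allows variables with four colors and gives them
weight $2-\epsilon$, for a numerically optimized $\epsilon\approx0.095543$.
A branch then gains different amounts from three-color and four-color
variables, and the cases must be subdivided accordingly. Groups of colors
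with three constraints each need a further analysis, because they may pass
through the same variable several times.

We avoid both complications, using the following ideas:

\begin{itemize}
\item A four-color variable has weight exactly two. Every variable touched by
a branch then contributes at least one to its gain, and all recurrences have
integer parameters.

\item If two colors of one variable have three constraints each, we branch on
that variable. Afterwards all such colors belong to different variables, and
a single four-way branching replaces the analysis of small and large
``three-components'' in~\cite{Epp01,BE05}.

\item With the integer measure one configuration survives: two triangles of
constraints joined by an edge. We show that an instance of size $n$ on which
branching stops has at most $3n/8$ of these, and we try two alternatives for
each.
\end{itemize}

\subsection{New Results}

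The time bounds below are those of~\cite{Epp01}; our contribution is the
proofs. Both algorithms are deterministic, and neither bound hides a
polynomial factor.

\begin{itemize}
\item Theorem~\ref{thm:csp} solves $(3,2)$-CSP with $n$ variables in time
$O(\Lambda^n)$, where $\Lambda^5=2\Lambda+2$. This is the main theorem
of~\cite{Epp01}. The only result we assume is that bipartite matching takes
polynomial time.

\item Theorem~\ref{thm:color} solves $3$-coloring of $n$-vertex graphs in time
$O((2^{3/49}3^{4/49}\Lambda^{24/49})^n)$, which is $O(1.3289^n)$.
\end{itemize}

The weight $2-\epsilon$ has one by-product that we do not recover. It gives
time $O(1.8072^n)$ for $(4,2)$-CSP, and through this a randomized bound for
larger domains, whereas our measure gives $O(\Lambda^{2n})$. We also do not
revisit the edge coloring algorithm of~\cite{Epp01}.

\subsection{Related Work}

Lawler~\cite{Law76} and Schiermeyer~\cite{Sch94} solved $3$-coloring in times
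$O(1.4423^n)$ and $O(1.415^n)$. Beigel and Eppstein~\cite{BE95} introduced the
approach through constraint satisfaction. Later work on coloring and on CSP
with larger domains~\cite{Mei23,WGJ24,YS26,Zam21} takes the algorithm
of~\cite{Epp01,BE05} as a black box, and we know of no second proof of its
bound.

Much of our framework comes from~\cite{Epp01,BE05}: the reductions in
Lemma~\ref{lem:normal}, the branchings in Lemma~\ref{lem:plain}, the work
factors $\lambda(3,3,5)$ for cycles and $\lambda(4,4,5,5)$ for colors with
three constraints, and the use of matching at the end. We prove all that we
need of these. Fixing colors that constrain nothing else is the autarky rule
of Monien and Speckenmeyer~\cite{MS85}, and branching on a closed neighborhood
is standard for independent sets. The steps that let us do without $\epsilon$
are Lemma~\ref{lem:ear} and the count in Lemma~\ref{lem:match}. The table
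summarizes the differences.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
 & Beigel and Eppstein & This paper\\ \hline
Weight of a four-color variable & $2-\epsilon$, optimized & $2$\\ \hline
Three-components & classified, then branched on & one branching\\ \hline
Final components & cliques & cliques and dumbbells\\ \hline
Second stage of $3$-coloring & local search and flow & greedy choice\\ \hline
\end{tabular}
\end{center}

For $3$-coloring, Meijer~\cite{Mei23} reports time $O^*(1.3217^n)$. Yamano and
Shibuya~\cite{YS26}, who were unable to reproduce that figure, obtain
$O^*(1.3204^n)$ by combining the CSP algorithm with dynamic programming on
graph decompositions. The greedy packing of stars in Section~\ref{sec:color}
also appears in their paper; we show that it attains Eppstein's constant with
no further machinery. They also discuss recent claims of subexponential
satisfiability algorithms, which they describe as unverified. Nothing here
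depends on those claims.

\section{Constraint Satisfaction Problems}

We regard different variables as having disjoint sets of colors, and identify
each variable with its set. The colors are the vertices of a graph whose edges
are the constraints. No edge joins two colors of the same variable, and a
constraint on a single color is handled by removing that color. A
\emph{solution} is an independent set containing exactly one color of each
variable. We rely throughout on the following exchange.

\begin{quote}
\emph{Swapping.} A solution that contains no neighbor of a color $x$ can be
changed to contain $x$. So a solvable instance has a solution containing $x$
or a neighbor of $x$.
\end{quote}

To \emph{delete} a color is to remove it from its variable. To \emph{use} a
color is to commit to it, remove its variable, and delete its neighbors. Our
variables have at most four colors. The \emph{size} of an instance $I$ is
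$|I|=n_3+2n_4$, where $n_i$ counts the variables with $i$ colors. A
$(3,2)$-CSP instance with $n$ variables thus has size at most $n$.

An edge is \emph{isolated} if both its ends have degree one. An instance is
\emph{normal} if every variable has three or four colors and no isolated edge
joins two three-color variables.

\begin{lemma}\label{lem:normal}
In polynomial time we can either find that an instance is unsolvable or
replace it by an equivalent normal instance of no greater size.
\end{lemma}

\begin{proof}
An empty variable makes the instance unsolvable. If a variable has one color,
we use it.

If a variable has two colors $b,c$, we \emph{eliminate} it. We remove it,
delete the common neighbors of $b$ and $c$, and join each remaining neighbor
of $b$ to each remaining neighbor of $c$ in a different variable. This is
valid because a solution for the other variables extends exactly when it does
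not contain both a neighbor of $b$ and a neighbor of $c$.

If an isolated edge $yz$ joins three-color variables $Y\ni y$ and $Z\ni z$, we
\emph{merge} them into the four-color variable $(Y\cup Z)\setminus\{y,z\}$,
dropping any edges inside it. Every old solution contains a color of the new
variable. Conversely, a new solution with a color from $Y$ is completed by
$z$, and one with a color from $Z$ is completed by $y$.

Each step reduces the number of variables, and none increases the size.
\end{proof}

A merge changes the neighborhood of a surviving color only if that color
belongs to the new four-color variable. We will need this in
Lemma~\ref{lem:ear}.

\section{Constraint Satisfaction Algorithm}

A \emph{branching} replaces a normal instance $I$ by a list of instances, one
of which is solvable if and only if $I$ is. Our branches only use and delete
colors, so it is enough to check that some solution survives. The \emph{gain}
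of a branch is the decrease in size. Each variable that is removed or loses a
color contributes at least one to the gain. A four-color variable that is
removed or loses two colors contributes two.

The \emph{work factor} $\lambda(r_1,\ldots,r_k)$ of a branching with positive
gains $r_1,\dots,r_k$ is the positive root of $\sum_i x^{-r_i}=1$. Put
$\Lambda=\lambda(4,4,5,5)\approx1.36443$, so that $\Lambda^5=2\Lambda+2$. A
branching is \emph{good} if its work factor is at most $\Lambda$. A single
branch with positive gain is good. So is any branching whose gains are at
least those in one of the following lists.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Gains & $(2,3)$ & $(1,5)$ & $(3,4,4)$ & $(2,4,6)$ & $(3,3,5)$ & $(4,4,5,5)$\\
\hline
Work factor & $1.3247$ & $1.3247$ & $1.3532$ & $1.3562$ & $1.3640$ & $\Lambda$\\
\hline
\end{tabular}
\end{center}

All the branchings below can be found in polynomial time. We begin with the
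cases that have room to spare. Call a normal instance \emph{plain} if
\begin{itemize}
\item the neighbors of each color lie in different variables, and
\item every color has degree two, or has degree three and belongs to a
three-color variable.
\end{itemize}

\begin{lemma}\label{lem:plain}
A normal instance that is not plain has a branching with gains at least $(1)$,
$(2,3)$, or $(1,5)$.
\end{lemma}

\begin{proof}
A color with no neighbors can be used, and a color adjacent to a whole
variable can be deleted. Assume there are no such colors.

Suppose that $y\in Y$ has only one neighbor, $u\in U$. If $u$ has a second
neighbor in $Y$, we delete that neighbor, since it can always be swapped for
$y$. Otherwise we use $y$ or use $u$. Both branches gain at least two. One
gains at least three, because by normality either $Y$ or $U$ has four colors
or $u$ has a neighbor outside $Y$. So assume all degrees are at least two.

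Suppose that $x$ has two or more neighbors in a variable $W$. Let $A$ be the
set of colors of $W$ not adjacent to $x$. We either restrict $W$ to $A$, or
delete $A$ and $x$. If $|A|=2$, then $|W|=4$ and the gains are $(2,3)$. If
$A=\{w\}$, the second branch gains two and the first uses $w$. Using $w$ gains
at least three unless all its neighbors lie in one three-color variable $V$.
In that case it forces the remaining color $v$ of $V$. If $v$ has a neighbor
outside $W$, using both $w$ and $v$ gains at least three. If not, $w$ and $v$
constrain nothing outside $W\cup V$, and we use both without branching.

In the remaining case, using a color $x\in X$ gains $|X|-2+\deg x$. As the
instance is not plain, this is at least five for some $x$. We delete $x$ or
use it.
\end{proof}

In a plain instance, using a color of degree $d$ gains at least $d+1$.

\begin{lemma}\label{lem:triple}
A plain instance has a good branching if some variable contains two colors of
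degree three, or some color of degree two has two neighbors of degree three.
\end{lemma}

\begin{proof}
We use one of the three colors of the variable in the first case, and the
color or one of its two neighbors in the second. The gains are at least
$(3,4,4)$.
\end{proof}

A \emph{thread} is a path $v_0v_1v_2v_3$ of four distinct colors in which
$v_1$ and $v_2$ have degree two.

\begin{lemma}\label{lem:thread}
A plain instance that contains a thread has a good branching.
\end{lemma}

\begin{proof}
A solution that avoids $v_0$ either contains $v_2$ or can be swapped to
contain $v_1$, and symmetrically for $v_3$. So the two branches that use $v_1$
and $v_2$, with gains $(3,3)$, are enough unless every solution contains both
$v_0$ and $v_3$. In particular, they are enough if $v_0$ and $v_3$ are
adjacent or share a variable. We may therefore assume that every thread has
nonadjacent ends and, by plainness, meets four different variables.

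If some thread has an end $v_0$ of degree three, we use $v_0$, or use $v_1$,
or use $v_2$ and delete $v_0$. The gains are at least $(4,3,4)$.

Otherwise every thread extends in both directions, so its component is a cycle
$v_0v_1v_2\cdots$ of length at least five. Suppose five consecutive colors
$v_0,\ldots,v_4$ lie in different variables. We use $v_1$, or use $v_2$, or
use both $v_0$ and $v_3$. The last branch touches all five variables, so the
gains are at least $(3,3,5)$.

If there are no such five colors, then $v_i$ and $v_{i+4}$ are distinct colors
of one variable for every $i$. Rotating the cycle by four places then maps
solutions to solutions, and turns one containing $v_0$ into one avoiding
$v_0$. So the branches $v_1$ and $v_2$ are again enough.
\end{proof}

Now suppose that none of Lemmas \ref{lem:plain}--\ref{lem:thread} applies.
Call a variable \emph{heavy} if it contains a color of degree three, and
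\emph{light} otherwise. A heavy variable has one color of degree three and two
of degree two.

Every color of degree two has a neighbor of degree two, and since there is no
thread, the two lie in a triangle. If the third color of the triangle has
degree three, we call the triangle an \emph{ear}, the third color its
\emph{root}, and the other two its \emph{tips}. Thus a color of degree three
is a root if it has any neighbor of degree two. The neighbor of a root outside
its ear is in no triangle with it, and so has degree three. Two ears with
adjacent roots form a six-color component, which we call a \emph{dumbbell}.

Deleting or using a color of degree three gives gains $(1,4)$, which is not
quite good. The next lemma finds the missing gain when a tip lies in the same
variable as that color.

\begin{lemma}\label{lem:ear}
Suppose that none of Lemmas \ref{lem:plain}--\ref{lem:thread} applies. There
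is a good branching if some ear has both tips in heavy variables, or if some
ear outside the dumbbells has a tip in a heavy variable.
\end{lemma}

\begin{proof}
For a color $x$ of degree three, form $I_x$ by deleting $x$ and normalizing.
The other two colors of its variable have no common neighbor, so normalization
consists of one elimination that deletes nothing else, followed by merges. If
$I_x$ is not plain, we either use $x$ or take one of the branches that
Lemma~\ref{lem:plain} gives for $I_x$. The gains are at least $(4,2)$,
$(4,3,4)$, or $(4,2,6)$, all of which are good. So assume that every $I_x$ is
plain. We show that no ear is as described.

Let $X=\{x,b,c\}$ be a heavy variable in which $x$ has degree three and $b$ is
a tip of the ear $\{u,b,b'\}$ with root $u$. Let $\{v,c,c'\}$ be the triangle
containing $c$. By plainness, $Q=\{u,b',v,c'\}$ consists of four distinct
colors outside $X$. Once $X$ is eliminated, any two colors of $Q$ are adjacent
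or share a variable. Each of them then has at least two neighbors: the other
color from its own triangle, and at least one from the other triangle. Hence
no merge removes any of them, and in $I_x$ any two are still adjacent or share
a variable.

Suppose two colors of $Q$ share a variable of $I_x$. Then all four do, since
otherwise one would have two neighbors in that variable. But all neighbors of
$b'$ are in $Q$, so $b'$ would have degree zero, contradicting plainness.

So $Q$ is a clique of $I_x$ meeting four variables. By plainness $u$ has no
neighbors outside $Q$ and lies in a three-color variable, so it has lost no
neighbor in a merge. Its neighbor in $I$ outside its ear is not in $X$, and
must therefore be $v$ or $c'$, say $v$. We conclude that the triangles of $b$
and $c$ form a dumbbell, whose other tips $b'$ and $c'$ lie in different
variables.

If the variable of $b'$ were also heavy, the same conclusion applied to $b'$
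would put $c$ or $c'$ in that variable. We have just excluded $c'$, and $c$
lies in $X$, which does not contain $b'$. So $b'$ is in a light variable.
\end{proof}

\begin{lemma}\label{lem:cubic}
Suppose that none of Lemmas \ref{lem:plain}--\ref{lem:ear} applies. If some
component is not a triangle, a $K_4$, or a dumbbell, there is a good
branching.
\end{lemma}

\begin{proof}
Such a component contains a color $w$ of degree three that is not a root. All
neighbors of such a color have degree three. We claim that $w$ can be chosen
to have an edge in no triangle. If not, some neighbor $y$ of $w$ is adjacent
to the other two, $y'$ and $y''$. Then $y'$ is not a root either, so its third
edge is in a triangle with $w$ or $y$. That edge must go to $y''$, making the
component a $K_4$.

So let $w$ have neighbors $y_1,y_2,y_3$, with $y_1$ adjacent to neither of the
others. We use $w$, or use $y_1$, or delete $y_1$ and use $y_2$, or delete
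$y_1$ and use $y_3$.

The first two branches gain four. The third gains five provided that the heavy
variable $Y$ containing $y_1$ contains neither $y_2$ nor a neighbor of $y_2$.
Those of these colors that have degree three differ from $y_1$, so they are
not in $Y$. Any that have degree two are tips of an ear with root $y_2$. This
ear is not in a dumbbell, as $w$ is not a root, so its tips are in light
variables because Lemma~\ref{lem:ear} does not apply. The fourth branch is
symmetric, and the gains are at least $(4,4,5,5)$.
\end{proof}

\begin{lemma}\label{lem:match}
A normal instance of size $s$ to which none of Lemmas
\ref{lem:plain}--\ref{lem:cubic} applies can be solved in time
$2^{3s/8}(s+2)^{O(1)}$.
\end{lemma}

\begin{proof}
Let there be $k$ dumbbells. Their $2k$ roots lie in $2k$ different heavy
variables. Each of their $2k$ ears has a tip in a light variable, and a
variable has at most three colors per unit of size. Hence $s\ge 2k+2k/3$, that
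is, $k\le 3s/8$.

A solution avoids at least one root of each dumbbell, so we try all $2^k$ ways
of deleting one root from each. Every component is then a clique, and a
solution amounts to assigning to each variable a different clique containing
one of its colors. This is a bipartite matching problem.
\end{proof}

\begin{theorem}\label{thm:csp}
Any $(3,2)$-CSP instance with $n$ variables can be solved deterministically in
time $O(\Lambda^n)$, where $\Lambda=\lambda(4,4,5,5)\approx1.36443$. More
generally, an instance of size $s$ can be solved in time $O(\Lambda^s)$ after
polynomial-time normalization.
\end{theorem}

\begin{proof}
We normalize, apply the first of Lemmas \ref{lem:plain}--\ref{lem:cubic} that
is applicable, and recurse on each branch. If none is applicable we call on
Lemma~\ref{lem:match}.

Give a normal instance $I$ in the search tree the weight $\Lambda^{|I|}$.
Since every branching is good, the children of a node have total weight at
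most its own. Sizes strictly decrease along each path, so no node of size $j$
is an ancestor of another. There are therefore at most $\Lambda^{s-j}$ nodes
of size $j$. Each has at most $3j$ colors, and takes time at most
$2^{3j/8}(j+2)^{O(1)}$, including the normalization of its children. As
$2^{3/8}<1.3<\Lambda$, the total time is
\[
\sum_{j=0}^{s}\Lambda^{s-j}\,2^{3j/8}(j+2)^{O(1)}=O(\Lambda^s).
\]
A solution at a leaf is converted to a solution of the input in polynomial
time by undoing the reductions.
\end{proof}

\begin{corollary}
$3$-list-coloring of an $n$-vertex graph takes time $O(\Lambda^n)$.
Satisfiability of a $3$-CNF formula with $n$ variables and $t$ clauses of
length three takes time $O(n^{O(1)}+\Lambda^t)$.
\end{corollary}

\begin{proof}
For list coloring, make each list a variable and join equal colors of adjacent
vertices. For satisfiability, make each clause a variable whose colors are its
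literals, and join complementary literals. The sizes are at most $n$ and $t$.
\end{proof}

\section{Vertex Coloring}\label{sec:color}

Following~\cite{Epp01,BE05}, we first break up large groups of degree-three
vertices. We then try all colorings of a small set of vertices with many
neighbors. Those neighbors have at most two colors left, so they add nothing
to the size of the remaining CSP instance. Lemma~\ref{lem:low}, the first
greedy stage below, and the count of edges leaving small trees are adapted
from those papers. Their second stage, a forest of height-two trees built by
network flow, is replaced by a greedy packing of stars as in~\cite{YS26}.

In this section gains count vertices. Let
$\rho=\lambda(1,5)=\lambda(2,5,6)\approx1.3247$.

\begin{lemma}\label{lem:low}
A $3$-coloring instance has a branching with work factor at most $\rho$ if it
contains a vertex of degree at most two, a cycle of degree-three vertices, or
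a tree of eight degree-three vertices.
\end{lemma}

\begin{proof}
A vertex of degree at most two can be removed and colored last.

Let $C$ be a shortest cycle of degree-three vertices, of length $k$. It has no
chords, so a coloring of the other vertices leaves each vertex of $C$ a list
of two colors. If two consecutive lists differ, color one of these vertices
with a color missing from the other's list, and continue greedily around $C$,
ending at the other. If all lists agree, $C$ can be colored exactly when $k$
is even. So an even cycle can be removed. For odd $k$, we need the distinct
outside neighbors $u_1,\ldots,u_j$ of $C$ not all to have the same color. For
each $i=2,\ldots,j$ we form a branch that removes $C$, identifies
$u_1,\ldots,u_{i-1}$, and joins the resulting vertex to $u_i$. Branches that
create a loop are discarded. The gains are $k,k+1,\ldots,k+j-2$. For $k=3$
there are at most two branches, with gains $(3,4)$. For $k\ge5$ we use
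$\sum_{i\ge5}\rho^{-i}=1$.

Finally, let $T$ be a tree of eight degree-three vertices. Choose $v\in T$ so
that the components of $T-v$ have at most four vertices each. Let
$a_1,a_2,a_3$ be the neighbors of $v$. As there is now no cycle of
degree-three vertices, each component contains exactly one $a_i$. Let $k_i$ be
the size of the component containing $a_i$, or zero if $a_i\notin T$. Two
neighbors of $v$ must have the same color, so in branch $i$ we identify the
two other than $a_i$, discarding the branch if they are adjacent. We can then
remove $v$, followed by the component of $a_i$ working outward from $v$, since
each vertex has degree at most two when its turn comes. The gain is $2+k_i$.
Since $k_1+k_2+k_3=7$ and $k_i\le4$, by convexity the worst case is $(2,5,6)$.
\end{proof}

\begin{theorem}\label{thm:color}
$3$-coloring of an $n$-vertex graph can be solved deterministically in time
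$O(\beta^n)$, where $\beta=2^{3/49}3^{4/49}\Lambda^{24/49}<1.3289$.
\end{theorem}

\begin{proof}
We branch by Lemma~\ref{lem:low} as long as possible. The search tree has at
most $\rho^{n-j}$ nodes with $j$ vertices, and $\rho<\beta$. So it suffices to
prove the bound for a graph $G$ to which that lemma does not apply.

We grow a set $S$ of vertices, starting from the empty set. Let $N$ consist of
the vertices outside $S$ with a neighbor in $S$, and let $U$ consist of all
vertices outside $S\cup N$. As long as possible, add to $S$ either a vertex of
$U$ with at least four neighbors in $U$, or a vertex of $N$ with at least
three neighbors in $U$. Suppose there are $p$ steps of the first kind and $q$
of the second, and that at the end $|N|=r$ and $|U|=u$. Then $n=p+q+r+u$ and
$r\ge4p+2q$. Coloring $S$ in order of insertion lists its at most $3^p2^q$
colorings.

The graph $G[U]$ has maximum degree at most three. Let $m$ of its vertices
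have degree exactly three. Among these choose a maximal set $P$ with pairwise
distances at least three in $G[U]$. A ball of radius two has at most ten
vertices, so $|P|\ge m/10$. For each coloring of $S\cup P$ we solve the
remaining CSP instance, whose size is at most $u-4|P|$.

Since $5p+3q+4|P|\le n$, there are at most $3^{n/4}<1.32^n$ colorings to try.
Constructing and normalizing the instances therefore takes time $O(\beta^n)$.
By Theorem~\ref{thm:csp} and $3<\Lambda^4$, solving them takes time $O(F)$,
where
\[
F=3^p2^q\Lambda^u(3/\Lambda^4)^{m/10}.
\]

To bound $F$ we first show that
\begin{equation}\label{eq:count}
u+2(u-m)\le 20r/3.
\end{equation}
Let $v\in U$ have $d(v)$ neighbors in $U$ and $e(v)$ in $N$. Then
$\sum e(v)\le2r$. Split $U$ into the set $L$ of vertices with $d+e=3$ and the
set $H$ with $d+e\ge4$. Each component of $G[L]$ is a tree with $k\le7$
vertices, so $k+2\ge9k/7$ edges of $G$ leave it, each going to $N$ or $H$.
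Hence
\[
|L|\le\frac79\Bigl(\sum_{v\in L}e(v)+\sum_{v\in H}d(v)\Bigr).
\]
Charge $7e/9$ to each vertex of $L$, charge $1+7d/9$ to each vertex of $H$,
and charge a further $2$ to each vertex with $d<3$. The total is at least
$u+2(u-m)$. No vertex is charged more than $10e/3$, because $d<3$ implies
$e\ge1$ in $L$, while $e\ge4-d$ in $H$. This proves~(\ref{eq:count}).

Put $\gamma=(3\Lambda^6)^{1/10}$ and $\delta=\gamma/\beta\approx1.0121$. Since
$\Lambda/\gamma\approx1.0145<\delta^2$, inequality~(\ref{eq:count}) gives
\[
F=3^p2^q\gamma^u(\Lambda/\gamma)^{u-m}
\le3^p2^q\beta^u\delta^{\,u+2(u-m)}
\le3^p2^q\beta^u\delta^{20r/3}.
\]
Let $\kappa=\beta\delta^{-20/3}$. The definition of $\beta$ gives
$\beta\kappa^2=\beta^{49/3}/\gamma^{40/3}=2$. So $\kappa>1$ and
$\beta\kappa^4=4/\beta>3$. Thus
$3^p2^q\le\beta^{p+q}\kappa^{4p+2q}\le\beta^{p+q}\kappa^r$, and
$F\le\beta^{p+q+r+u}=\beta^n$.
\end{proof}

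\end{document}
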